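\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lem}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{defn*}{Definition}
\newtheorem*{rem*}{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\actson}{\curvearrowright}

\begin{document}

\title[Intermediate subfactors of crossed-products]{Intermediate subfactors of crossed-products:\\ A proof by slicing}
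\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Boutonnet and Brothier on the subfactors lying between a factor $Q$ and its crossed-product by a totally disconnected group. The proof applies to factors of any type and to all locally compact groups with a compact open subgroup. It rests on the observation that if one non-zero slice of the dual action preserves all ultraweakly closed $Q$-bimodules, then every slice does.
\end{abstract}

\maketitle

\section{Introduction}

An action of a locally compact group $G$ on a factor $Q$ gives rise to an inclusion $Q \subset Q \rtimes G$, and each closed subgroup $H<G$ provides an intermediate von Neumann algebra $Q \rtimes H$. When the action is {\it strictly outer}, that is, when $Q' \cap (Q \rtimes G) = \C$, one expects that there are no others. The following terminology comes from \cite{BB18}.

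\begin{defn*}
A strictly outer action $G \actson Q$ has the {\it Intermediate Subfactor Property} if the algebras $Q \rtimes H$, with $H<G$ closed, exhaust the subfactors between $Q$ and $Q \rtimes G$.
\end{defn*}

For discrete groups the property is due to Izumi, Longo and Popa \cite{ILP98}, after Choda \cite{Ch78} had treated the subfactors with expectation. Boutonnet and Brothier \cite{BB18} showed that conditional expectations are usually missing in the non-discrete case. Their main theorem is the following statement, for $G$ totally disconnected and $Q$ semi-finite. The hypotheses are recalled in Definition \ref{outer}.

\begin{letterthm}\label{main}
Let $\sigma: G \actson Q$ be an action of a locally compact group on a factor. Suppose that $G$ has a compact open subgroup $K$ which acts minimally, and that $\sigma$ is properly outer relative to $K$.

Then $\sigma$ is strictly outer and has the Intermediate Subfactor Property.
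\end{letterthm}

Isono \cite[Theorem F]{Is25} later obtained the same conclusion for totally disconnected groups acting on $\sigma$-finite factors of any type. The purpose of this note is to give a simpler proof. It needs no assumption on the type of $Q$ and no countability assumption, and it covers the discrete case $K = \{e\}$ and the compact case $K = G$ at the same time.

Let us recall how the earlier proofs go. Given an intermediate subfactor $N$, the argument of \cite{BB18} averages in the $L^2$-space of a dual weight. This only gives information on $Np_L$, where $p_L$ is the projection attached to a compact open subgroup $L$. A second averaging and a polar decomposition supply the norm bound needed to let $L$ shrink to $\{e\}$, and a theory of supports in crossed-products leads to the conclusion. The Galois correspondence of \cite{ILP98} for compact groups is used on the way. Isono's extension relies on his weak relative Dixmier theorem for operator valued weights, which builds on work of Marrakchi \cite{Ma19}.

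Here we use no weights, no supports and no previous Galois correspondence, and the subgroup $K$ stays fixed. Put $M = Q \rtimes G$. For $\omega \in M_*$, slicing the dual action gives a normal map $\Phi_\omega : M \to M$ such that
\[\Phi_\omega(au_g) = \omega(au_g)u_g, \qquad a \in Q, \ g \in G.\]
Write $[QxQ]$ for the ultraweakly closed $Q$-bimodule generated by $x \in M$.

\begin{letterthm}\label{criterion}
Let $G \actson Q$ be an action of a locally compact group with a compact open subgroup, such that $M = Q \rtimes G$ is a factor. Suppose that some non-zero $\omega \in M_*$ satisfies
\begin{equation}\label{star}
\Phi_\omega(x) \in [QxQ] \quad \text{for all } x \in M.
\end{equation}
Then every von Neumann algebra $N$ with $Q \subset N \subset M$ is equal to $Q \rtimes H$, where $H = \{g \in G \mid u_g \in N\}$.
\end{letterthm}

The point is that the annihilator of the functionals satisfying \eqref{star} is an ideal of the factor $M$. So if one non-zero functional satisfies \eqref{star}, they all do. To deduce Theorem \ref{main} we only have to produce one, and a single averaging over the fixed point algebra $Q^K$ does this.

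Several ingredients have precedents. Houdayer and Marrakchi \cite[Theorem 5.26]{HM26} average an intermediate algebra into the group algebra, for strictly outer trace preserving actions of abelian groups with trivial bicentralizer. Our Lemma \ref{averaging} is a weak variant of Marrakchi's theorem \cite{Ma19,Ma23}, and the use of state preserving elements in a compact convex semigroup of completely positive maps is his idea. The variant has a quick proof because we allow all maps $x \mapsto \sum_j b_j^*xb_j$ rather than only averages of unitary conjugates. Such maps were used for discrete crossed-products by Cameron and Smith \cite{CS14}, following Christensen and Sinclair, and for the weak Dixmier property by Zhou \cite{Zh26}. The way we recover $H$ is in the spirit of Takesaki and Tatsuuma \cite{TT71}. None of these results is assumed below: we only rely on textbook facts.

\begin{rem*}
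Nishihara \cite[Section 1.2]{Ni26} observed that, for a second countable group with a compact open subgroup acting on a factor with separable predual, the hypotheses of Theorem \ref{main} are equivalent to strict outerness. In that setting the theorem therefore covers all strictly outer actions, as conjectured in \cite{BB18}.
\end{rem*}

\tableofcontents

\section{Preliminaries}

\subsection{General notations}

From now on $G$ is a locally compact group and $K<G$ is a compact open subgroup. We use the left Haar measure giving mass $1$ to $K$, and $\lambda$ is the left regular representation. Subalgebras are unital, and $[X]$ is the ultraweakly closed linear span of a set $X$ of operators. We write $\omega_{\xi,\eta} = \langle \, \cdot \, \xi,\eta\rangle$. Recall that an operator $X$ on a tensor product of two Hilbert spaces commutes with $1 \ot y$ if and only if all its slices $(\omega_{\xi,\eta} \ot \id)(X)$ commute with $y$, and likewise for the other leg.

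\subsection{Group actions and crossed-products}

Let $\sigma: G \actson Q$ be a continuous action on a von Neumann algebra, in standard form on $\cH$. Put $\cL = L^2(G,\cH) = \cH \ot L^2(G)$. The crossed-product $M = Q \rtimes G \subset Q \ovt B(L^2(G))$ is generated by the operators
\[(\pi(a)\xi)(s) = \sigma_s^{-1}(a)\xi(s) \quad \text{and} \quad u_g = 1 \ot \lambda_g, \qquad a \in Q, \ g \in G.\]
We usually write $a$ for $\pi(a)$. The elements $au_g$ span an ultraweakly dense $*$-subalgebra of $M$, so an identity between normal linear maps on $M$ need only be checked on them.

Bounded continuous functions on $G$ act on $L^2(G)$ and on $\cL$ by multiplication. Let $U$ be the canonical implementation of $\sigma$ on $\cH$ \cite{Ha75} and $\rho$ the right regular representation. The unitaries $U_g \ot \rho_g$ commute with $M$ and conjugate the projection $\one_K$ to the projections $\one_{Kg^{-1}}$, whose supremum is $1$. Hence, for $x \in M$,
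\begin{equation}\label{separating}
x\one_K = 0 \quad \Longrightarrow \quad x = 0.
\end{equation}

\begin{defn}\label{outer}
We say that
\begin{itemize}
\item $K$ acts {\it minimally} if it acts faithfully and $(Q^K)' \cap Q = \C$;
\item $\sigma$ is {\it properly outer relative to $K$} if, for $g \in G \setminus K$, the only $a \in Q$ satisfying $\sigma_g(b)a = ab$ for all $b \in Q^K$ is $a = 0$.
\end{itemize}
\end{defn}

\subsection{Crossed-products by subgroups}

For a closed subgroup $H<G$, we denote by $Q \rtimes H$ the von Neumann subalgebra of $M$ generated by $Q$ and the $u_h$, $h \in H$. Functions on $H \backslash G$ are viewed as left $H$-invariant functions on $G$. The next lemma is a form of the classical equality $Q \rtimes H = M \cap L^\infty(H\backslash G)'$, valid for every action \cite[Theorem VII.1.1]{NT79}. We include a direct proof for completeness.

\begin{lem}\label{subgroup}
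Let $\cF$ be a self-adjoint set of bounded continuous functions on $H \backslash G$ which separates points. If $x \in M$ commutes with $\cF$, then $x \in Q \rtimes H$.
\end{lem}
\begin{proof}
Put $\cA = C_b(H \backslash G) \subset B(L^2(G))$. By the Stone--Weierstrass theorem, each $f \in \cA$ agrees on any given compact set with an element of $C^*(1,\cF)$ of norm at most $\Vert f \Vert$. So $x$ commutes with $1 \ot \cA$, that is, $x \in Q \ovt \cA'$.

Take $y \in (Q \rtimes H)'$. We have to show that $xy = yx$. Let $V$ be the unitary of multiplication by $s \mapsto u_s$ on $L^2(G,\cL) = \cL \ot L^2(G)$. Then $V^*(y \ot 1)V$ is the multiplication by $s \mapsto u_s^*yu_s$. This function is strongly continuous, left $H$-invariant and takes values in $\pi(Q)'$, so the operator commutes with $\pi(Q) \ovt \cA'$. Therefore $y \ot 1$ commutes with
\[\delta(x) := V(\pi \ot \id)(x)V^*,\]
and $y$ commutes with $x_D := (\id \ot \omega_{\one_K,\one_D})(\delta(x))$ for every double coset $D \in K \backslash G/K$.

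These formulae define normal maps on $M$, with $\delta(au_g) = au_g \ot \lambda_g$ and $(au_g)_D = \one_D(g)au_g$. It follows that
\[x_D\one_{Ks} = \one_{Ds}x\one_{Ks} \quad \text{and} \quad \one_{Ks}x_D = \one_{Ks}x\one_{D^{-1}s}, \qquad s \in G.\]
So for compactly supported $\xi,\eta \in \cL$ we have $x\xi = \sum_D x_D\xi$ and $x^*\eta = \sum_D x_D^*\eta$ in norm. Thus
\[\langle xy\xi,\eta \rangle = \sum_D \langle y\xi,x_D^*\eta\rangle = \sum_D \langle x_D\xi,y^*\eta\rangle = \langle yx\xi,\eta\rangle. \qedhere\]
\end{proof}

\section{Slices of the dual action}

\subsection{Definition}

Let $W$ be the unitary of multiplication by $s \mapsto 1 \ot u_s$ on $L^2(G,\cH \ot \cL) = \cL \ot \cL$. The {\it dual action} is the normal $*$-homomorphism
\[\Delta: M \to M \ovt M, \qquad \Delta(x) = W(x \ot 1)W^*.\]
It satisfies $\Delta(au_g) = au_g \ot u_g$. For $\omega \in M_*$ we put $\Phi_\omega = (\omega \ot \id) \circ \Delta$. This is a normal map of norm at most $\Vert \omega \Vert$, and $\Phi_\omega(au_g) = \omega(au_g)u_g$. The usual Fourier multipliers are the slices on the other leg.

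\subsection{Proof of Theorem \ref{criterion}}

\begin{proof}[Proof of Theorem \ref{criterion}]
Note that $H$ is a closed subgroup and that $Q \rtimes H \subset N$.

{\bf Step 1.} Every $\omega \in M_*$ satisfies \eqref{star}.

The functionals satisfying \eqref{star} form a norm closed subspace $J \subset M_*$. Take $\omega \in J$, $v = au_g$ and $w = bu_h$, with $a,b \in Q$ and $g,h \in G$. Since $\Delta(vxw) = (v \ot u_g)\Delta(x)(w \ot u_h)$, and since $u_g$ and $u_h$ normalize $Q$, we get
\[\Phi_{\omega(v \,\cdot\, w)}(x) = u_g^*\Phi_\omega(vxw)u_h^* \in u_g^*[QvxwQ]u_h^* \subset [QxQ], \qquad x \in M.\]
So $\omega(v \cdot w) \in J$, and the annihilator $J^\perp$ is an ultraweakly closed two-sided ideal of $M$. It is proper because $J \neq 0$. As $M$ is a factor, $J^\perp = 0$, and $J = M_*$ by the Hahn--Banach theorem.

{\bf Step 2.} Every $x \in N$ belongs to $Q \rtimes H$.

By Step 1, all the slices $\Phi_\omega(x)$ lie in $N$. So for $y \in N'$, the operator $1 \ot y$ commutes with $\Delta(x)$, which means that $x \ot 1$ commutes with $W^*(1 \ot y)W$. Slicing the second leg, we find that $x$ commutes with the bounded continuous functions
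\[s \mapsto \langle u_s^*yu_s\xi,\eta\rangle, \qquad y \in N', \ \xi,\eta \in \cL.\]
These functions all take the same value at $s$ and at $t$ exactly when $u_tu_s^* \in N'' = N$, that is, when $Hs = Ht$. Lemma \ref{subgroup} gives $x \in Q \rtimes H$.
\end{proof}

\begin{rem}
The subgroup $K$ only entered through the proof of Lemma \ref{subgroup}. If one quotes \cite[Theorem VII.1.1]{NT79} instead, Theorem \ref{criterion} holds for every locally compact group.
\end{rem}

\section{Crossed-products by relatively properly outer actions}

\subsection{An averaging lemma}

We will use Dixmier's approximation theorem \cite[Part III, Chapter 5]{Di81}: given finitely many elements of a factor and $\varepsilon > 0$, some convex combination of inner automorphisms sends each of them within $\varepsilon$ of the scalars, in norm. A family of conditional expectations is called {\it faithful} if no non-zero positive element is annihilated by all of them.

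\begin{lem}\label{averaging}
Let $P$ be a subfactor of a von Neumann algebra $M$, let $\varphi$ be a normal state on $P$, and let $\cE$ be a faithful family of normal conditional expectations from $M$ onto $P$. For every $x \in M$ there is $z \in P' \cap [PxP]$ such that $E(z) = \varphi(E(x))1$ for all $E \in \cE$.
\end{lem}
\begin{proof}
Consider the maps $y \mapsto \sum_j b_j^*yb_j$ on $M$, where $(b_j)$ is any family in $P$ with $\sum_j b_j^*b_j = 1$. They form a convex semigroup of normal unital completely positive maps. Its closure $\cS$ for pointwise ultraweak convergence is a compact convex semigroup of unital completely positive maps. Each $\Theta \in \cS$ satisfies $\Theta(x) \in [PxP]$ and commutes with every $E \in \cE$. Put
\[\cS_\varphi = \{\Theta \in \cS \mid \Theta(b) = \varphi(b)1 \text{ for all } b \in P\}.\]
This set is compact and convex, and $\cS \circ \cS_\varphi \subset \cS_\varphi$.

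{\bf Step 1.} The set $\cS_\varphi$ is not empty.

The maps $\Theta \in \cS$ with $\Theta(P) = \C$ restrict to a weak$^*$ compact convex set $Y$ of states on $P$. By Dixmier's theorem and compactness, there is at least one such map $\Theta_0$. If $\varphi \notin Y$, there are $h = h^* \in P$ and a real number $c$ such that $\psi(h) < c < \varphi(h)$ for all $\psi \in Y$. The spectral projection $p = \one_{[c,\infty)}(h)$ is then non-zero. Since $P$ is a factor, there are partial isometries $b_j \in pP$ with $\sum_j b_j^*b_j = 1$. The associated map $T \in \cS$ satisfies $T(h) \geq c$. So $\psi = \Theta_0 \circ T|_P$ belongs to $Y$ and $\psi(h) \geq c$, a contradiction.

{\bf Step 2.} The set $\cS_\varphi x = \{\Theta(x) \mid \Theta \in \cS_\varphi\}$ meets $P'$.

By Zorn's lemma, $\cS_\varphi x$ contains a minimal non-empty ultraweakly compact convex $\cS_\varphi$-invariant set $\cC$. For $E \in \cE$, the seminorm $\Vert y \Vert_E = \varphi(E(y^*y))^{1/2}$ is ultraweakly lower semi-continuous, and the Schwarz inequality gives
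\[\Vert \Theta(y) \Vert_E^2 \leq \varphi\big(E(\Theta(y^*y))\big) = \varphi\big(\Theta(E(y^*y))\big) = \Vert y \Vert_E^2, \qquad \Theta \in \cS_\varphi.\]
So the points of $\cC$ where $\Vert \cdot \Vert_E$ is minimal form a non-empty compact convex invariant set, which must be all of $\cC$. By the parallelogram law, the difference of any two points of $\cC$ lies in the left ideal
\[I = \{y \in M \mid \Vert y \Vert_E = 0 \text{ for all } E \in \cE\}.\]

Pick $y \in \cC$ and $\Theta \in \cS_\varphi$. Put $z = \Theta(y) \in \cC$, and $\partial(b) = zb - bz$ for $b \in P$. If $v \in P$ is a unitary, then $\Ad(v^*) \circ \Theta \in \cS_\varphi$, so $v^*zv \in \cC$ and $\partial(v) = v(v^*zv - z) \in I$. Hence $\partial(P) \subset I$, and
\[\partial(b)d = \partial(bd) - b\,\partial(d) \in I, \qquad b,d \in P.\]
In other words, $\varphi\big(d^*E(\partial(b)^*\partial(b))d\big) = 0$ for all $d \in P$ and $E \in \cE$. The GNS representation of a normal state on a factor is faithful, so $E(\partial(b)^*\partial(b)) = 0$ for all $E \in \cE$. Thus $\partial(b) = 0$, proving Step 2.

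Finally, write $z = \Theta_1(x)$ with $\Theta_1 \in \cS_\varphi$. Then $z \in [PxP]$ and $E(z) = \Theta_1(E(x)) = \varphi(E(x))1$.
\end{proof}

\subsection{Expectations onto the fixed point algebra}

Assume now the hypotheses of Theorem \ref{main}, and put $M = Q \rtimes G$ and $P = Q^K$. By minimality $P$ is a factor, and $E_P = \int_K \sigma_k \, \mathrm{d}k$ is a faithful normal conditional expectation from $Q$ onto $P$.

For $x \in M$ and $f,f' \in L^2(G)$, consider the matrix coefficient $x_{f,f'} = (\id \ot \omega_{f,f'})(x) \in Q$. If $b \in P$, then $\pi(b)$ acts on $\cH \ot L^2(Ks)$ as $\sigma_s^{-1}(b) \ot 1$. Hence
\begin{equation}\label{coefficients}
(bxd)_{f,f'} = \sigma_s^{-1}(b)\,x_{f,f'}\,d, \qquad b,d \in P, \ f \in L^2(K), \ f' \in L^2(Ks).
\end{equation}
In particular, each unit vector $f \in L^2(K)$ defines a normal conditional expectation $E_f: M \to P$ by $E_f(x) = E_P(x_{f,f})$. Since $(au_g)_{f,f} = \int_K f(g^{-1}k)\overline{f(k)}\sigma_k^{-1}(a) \, \mathrm{d}k$, we have
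\begin{equation}\label{Ef}
E_f(au_g) = \langle \lambda_gf,f\rangle E_P(a), \qquad a \in Q, \ g \in G.
\end{equation}

\begin{lem}\label{unique}
The expectations $E_f$ form a faithful family. Moreover, if $z \in P' \cap M$ and $E_f(z) = 0$ for all $f$, then $z = 0$.
\end{lem}
\begin{proof}
If $E_f(x^*x) = 0$ for all $f$, then $(x^*x)_{f,f} = 0$ for all $f \in L^2(K)$. So $x\one_K = 0$, and $x = 0$ by \eqref{separating}.

Now take $z$ as in the statement, $f \in L^2(K)$ and $f' \in L^2(Ks)$. By \eqref{coefficients}, we have $\sigma_s^{-1}(b)z_{f,f'} = z_{f,f'}b$ for all $b \in P$. If $s \notin K$, relative proper outerness gives $z_{f,f'} = 0$. If $s \in K$, minimality shows that $z_{f,f'}$ is a scalar. In particular $z_{f,f} = E_f(z) = 0$ for all unit vectors $f \in L^2(K)$, and by polarization $z_{f,f'} = 0$ in this case too. Thus $z\one_K = 0$, and $z = 0$.
\end{proof}

\subsection{Intermediate subfactors}

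\begin{proof}[Proof of Theorem \ref{main}]
Choose any normal state $\varphi$ on $P$ and consider the normal state $\omega = \varphi \circ E_{\one_K}$ on $M$. By \eqref{Ef},
\[\Phi_\omega(au_g) = \one_K(g)\varphi(E_P(a))u_g, \qquad a \in Q, \ g \in G.\]
So $\Phi_\omega$ takes its values in $LK = \{u_k \mid k \in K\}''$, which commutes with $P$. Moreover, for every unit vector $f \in L^2(K)$,
\begin{equation}\label{same}
E_f(\Phi_\omega(x)) = \varphi(E_f(x))1, \qquad x \in M.
\end{equation}
Indeed, for $x = au_g$ both sides are equal to $\langle \lambda_gf,f\rangle\varphi(E_P(a))$, because $\langle \lambda_gf,f\rangle = 0$ when $g \notin K$.

{\bf Step 1.} The action is strictly outer. In particular $M$ is a factor.

Let $x \in Q' \cap M$. Each $E_f(x)$ is central in $P$, hence scalar. By \eqref{same} and Lemma \ref{unique}, $x = \Phi_\omega(x) \in 1 \ot B(L^2(G))$. As $x$ commutes with $\pi(Q)$, slicing the first leg shows that it commutes with the functions $s \mapsto \langle \sigma_s^{-1}(a)\xi,\eta\rangle$, for $a \in Q$ and $\xi,\eta \in \cH$. These separate the points of $G$: if $\sigma_g = \id$, then $g \in K$ by relative proper outerness, and $g = e$ since $K$ acts faithfully. Lemma \ref{subgroup} with $H = \{e\}$ gives $x \in Q$, so $x \in Q' \cap Q = \C$.

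{\bf Step 2.} The state $\omega$ satisfies \eqref{star}.

Let $x \in M$. Lemma \ref{averaging} provides $z \in P' \cap [PxP]$ with $E_f(z) = \varphi(E_f(x))1$ for all $f$. By \eqref{same} and Lemma \ref{unique}, $\Phi_\omega(x) = z \in [QxQ]$.

Theorem \ref{criterion} now applies and completes the proof.
\end{proof}

\end{document}
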